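\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\br}{\mathbb{R}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\s}{\mathcal{S}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CW}{\mathcal{W}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\pa}{\partial}
\newcommand{\la}{\lambda}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\Spr}{S^p_{\mathrm{pr}}}
\newcommand{\supp}{\operatorname{supp}}
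\newcommand{\WF}{\operatorname{WF}}

\title{A direct proof that beam hardening artifacts\\ in cone beam CT are conormal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Webber and Katsevich on beam hardening in cone beam X-ray CT. The theorem concerns rays that touch the jump surface of the attenuation coefficient twice. It says that filtered backprojection, with a filter of order $p$, creates an artifact that is conormal of order $p-13/4$ to the surface swept out by these rays. The original proof uses paired Lagrangian distributions and the clean composition theorem for Fourier integral operators. We show that, at a fixed image point, the backprojection is a convolution with variable coefficients in the source parameter. The theorem then follows from a linear change of frequency variables and integration by parts. The same argument covers arbitrary pseudodifferential filters and objects with ridges.
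\end{abstract}

\section{Introduction}

In this paper, we give a direct proof of the main theorem of Webber and Katsevich \cite{WK}, which describes the artifacts that a polychromatic source produces in cone beam CT. A scanner measures
\[
-\log\int_0^{E_{\mathrm{mx}}}P(E)\exp\Big(-\int_L\mu(\cdot,E)\Big)\dd E
\]
for lines $L$ that meet a source curve $\gamma\subset\br^3$. Here $P$ is the effective spectrum, and the attenuation coefficient $\mu$ jumps across a surface $\s$. The data are non-linear in $\mu$. Consequently the singularities caused by two tangencies of one line with $\s$ interact, and filtered backprojection (FBP) spreads the result along that line.

This effect was discussed by Palamodov \cite{Pal} and described in terms of wavefront sets by Park, Choi and Seo \cite{PCS}. For a narrow-spectrum model in the plane, Palacios, Uhlmann and Wang \cite{PUW} proved that the streaks are conormal and found their order. Non-convex objects and geodesic transforms are treated in \cite{WZ} and \cite{Chi}. Katsevich \cite{Kat} allowed a general spectrum in the plane, and computed the leading singularity of a streak from explicit oscillatory integrals.

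The cone beam case is due to \cite{WK}. There the data near a double tangent are expanded in half-integer powers, and the product terms are collected into a function $\CN$. Theorem 7.2 of that paper states that
\begin{equation}\label{goal}
R^*(\psi\CP\CN)\in I^{p-13/4}(N^*\CL_a\setminus N^*\s),
\end{equation}
where $R^*$ is the backprojection, $\psi$ is a cutoff, $\CP$ is a pseudodifferential operator ($\Psi$DO) of order $p$, and $\CL_a$ is the union of the nearby double tangent rays. The proof places $\CN$ in a sum of paired Lagrangian classes, by a lemma of Greenleaf and Uhlmann \cite{GU}. It then computes the canonical relation of $R$, finds where the Bolker condition holds, verifies a clean composition with excess zero, and applies the calculus of Fourier integral operators.

We need none of these steps. Fix an image point $\vx$ and let the source move along $\gamma$, with parameter $s$. The ray through $\vx$ becomes tangent to the first patch of $\s$ at some $s=s_1(\vx)$, and to the second at some $s=s_2(\vx)$. The artifact surface is $\{s_1=s_2\}$. A model for the backprojection is
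\[
\int (s-s_1)_+^{1/2}(s_2-s)_+^{1/2}\,\dd s=\frac{\pi}{8}(s_2-s_1)_+^2,
\]
and the right side is conormal of order $-13/4$. Our proof is this convolution written on the Fourier side, where the filter only changes the amplitude. After a rescaling of the frequencies, the phase is linear in $s$. We therefore need neither a stationary phase expansion nor a conic partition of the frequencies. The data are handled as a whole, with no expansion in powers.

The theorem and its hypotheses are those of \cite{WK}; our contribution is the proof. The idea of writing the data as a smooth function of two square roots is taken from the proof of \cite[Theorem 5.2]{WK}. Amplitudes of product type appear in \cite{GU,PUW}, and the closest earlier direct calculation is the planar one in \cite{Kat}. Absorbing a smooth factor into a frequency variable is Kuranishi's trick. The convolution estimate is the one familiar from the composition of $\Psi$DOs; see \cite{Gri} and \cite[Lemma 1.9]{AS} for that composition viewed as a fiber integral of a product of conormal distributions. No result of these papers is used below.

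The sections are arranged as follows. Section \ref{sec:defs} fixes definitions, and section \ref{sec:model} gives the physical model. Section \ref{sec:data} describes the data near a double tangent, before and after filtering. Section \ref{sec:geom} studies the rays through a fixed point. In section \ref{sec:recon} we prove \eqref{goal}, and in section \ref{sec:ridge} we add ridges.

\section{Definitions}\label{sec:defs}

We write $u_+=\max(u,0)$, $\jb{\la}=(1+|\la|^2)^{1/2}$ and $\hat g(\eta)=\int e^{-i\vy\cdot\eta}g(\vy)\,\dd\vy$. The value of a covector $\xi$ on a vector $v$ is $\xi v$. We use Peetre's inequality in the forms
\begin{equation}\label{peetre}
\jb{\omega-\nu}^m\le C\jb{\omega}^{|m|}\jb{\nu}^m,\qquad
\jb{(\zeta,\la)}^m\le\jb{\zeta}^{|m|}\jb{\la}^m,\qquad m\in\br.
\end{equation}
A smooth function $A(\vx,\nu)$ is in $S^m$ if $|\pa_\vx^\beta\pa_\nu^\alpha A|\le C_{\alpha\beta}\jb{\nu}^{m-|\alpha|}$, locally uniformly in $\vx$.

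\begin{definition}
Let $X\subset\br^3$ be open and let $\CL\subset X$ be an embedded surface. A distribution is in $I^\beta(N^*\CL)$ near $\vx_0\in\CL$ if, up to a smooth function, it has the local form
\begin{equation}\label{conormal}
\int_\br e^{i\nu\rho(\vx)}A(\vx,\nu)\,\dd\nu,\qquad A\in S^{m},\quad m=\beta+\tfrac14,
\end{equation}
where $\rho$ is a local defining function of $\CL$. For $\vx_0\notin\CL$, the phrase means that it is smooth near $\vx_0$.

Given a conic set $\CW$, we write $h\in I^\beta(N^*\CL\setminus\CW)$ if, for every $(\vx_0,\xi_0)\notin\CW$ with $\xi_0\ne0$, we can split $h=h'+h''$ with $h'\in I^\beta(N^*\CL)$ near $\vx_0$ and $(\vx_0,\xi_0)\notin\WF(h'')$.
\end{definition}

We use the following textbook facts.
\begin{enumerate}
\item[(F1)] A properly supported $\Psi$DO of order $p$ does not enlarge singular supports. When cut off on both sides inside a coordinate chart of dimension three, it has the form $g\mapsto(2\pi)^{-3}\int e^{i\vy\cdot\eta}\sigma(\vy,\eta)\hat g(\eta)\,\dd\eta$ with $\sigma\in S^p$ \cite[Section 18.1]{H3}.
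\item[(F2)] The integral in \eqref{conormal} is smooth where $\rho\neq0$. If $\dd\rho\ne0$ on $\{\rho=0\}$, its wavefront set is conormal to $\{\rho=0\}$ and it is locally in $H^\alpha$ for $\alpha<-m-1/2$. It converges as a distribution when the amplitudes converge pointwise and stay bounded in $S^m$ \cite[Sections 7.8 and 8.1]{H1}, \cite[Section 18.2]{H3}.
\end{enumerate}

Finally, fix $r_1,r_2\in\{1/2,1\}$. These will be the exponents of the two tangencies.

\begin{definition}
A smooth function $b(q,\la)$, $\la=(\la_1,\la_2)\in\br^2$, is in $\Spr$ if, locally uniformly in the parameter $q$,
\begin{equation}\label{prod}
|\pa_q^\beta\pa_\la^\alpha b|\le C_{\alpha\beta}\,\jb{\la}^p\,\jb{\la_1}^{-r_1-1-\alpha_1}\jb{\la_2}^{-r_2-1-\alpha_2}.
\end{equation}
\end{definition}

This class is preserved by smooth substitutions in $q$, by multiplication by smooth functions of $q$, and by $\la_k\pa_{\la_k}$. It is also preserved by the rescaling
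\begin{equation}\label{rescale}
b(q,\la_1,\la_2)\longmapsto b\big(q,\la_1/e_1(q),\la_2/e_2(q)\big),
\end{equation}
where $e_1,e_2$ are smooth and nowhere zero. Indeed, the rescaling changes the weights in \eqref{prod} by bounded factors, and a $q$-derivative falling on $\la_k/e_k$ produces a smooth multiple of $\la_k\pa_{\la_k}b$.

\section{Physical model}\label{sec:model}

We use the model of \cite{WK}. The source curve $\gamma$ is parameterized by a smooth map $y(s)$, $s\in I$, where $I$ is a compact interval and $y'\neq0$. The image domain $X$ is bounded and open, and its closure does not meet $\gamma$ (see also Remark \ref{rem:closure}). The attenuation coefficient is
\[
\mu(\vx,E)=\sum_{i}\Phi_i(\vx,E)\chi_{\Omega_i}(\vx).
\]
The sum is finite, and the $\Omega_i\subset X$ are compact domains with disjoint, piecewise smooth boundaries. We set $\s=\bigcup_i\pa\Omega_i$. Each $\Phi_i$ is measurable in $E$ and smooth in $\vx$. We understand the smoothness to be uniform in $E$, as is implicit in \cite{WK}; this is used only to differentiate under the energy integral.

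For $\vy=(s,\Theta)\in Y=I\times S^2$, let $L_\vy=\{y(s)+t\Theta:t\in\br\}$ and $Rf(\vy)=\int f(y(s)+t\Theta)\,\dd t$. The data are
\[
\CR\mu(\vy)=-\log\int_0^{E_{\mathrm{mx}}}P(E)\,e^{-R\mu(\cdot,E)(\vy)}\,\dd E,
\]
where $P\ge0$ is integrable and $\int P\,\dd E>0$.

\subsection{The backprojection $R^*$}

Fix $\vy_0=(s_0,\Theta_0)$, with $s_0$ interior to $I$, and a small open neighborhood $B$ of $\vy_0$. Let $Z$ be the open set of pairs $(\vx,s)\in X\times I$ such that
\begin{equation}\label{incid}
\vx=y(s)+t\Theta\quad\text{for some }t\in\br\text{ and }(s,\Theta)\in B.
\end{equation}
On $Z$, the quantities $t=\pm|\vx-y(s)|\ne0$ and $\Theta$ are unique and smooth. The map $\kappa(\vx,s)=(s,\Theta)$ is a submersion $Z\to B$, and preimages of compact sets are closed in $X\times I$. For $g$ compactly supported in $B$, polar coordinates give
\begin{equation}\label{bp}
R^*g(\vx)=\int w(\vx,s)\,g(\kappa(\vx,s))\,\dd s,\qquad w=t^{-2}.
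\end{equation}
For the half-line transform, $w$ is replaced by zero where $t<0$. We allow any weight $w\in C^\infty(Z)$. The operator \eqref{bp} takes $C_c^\infty(B)$ to $C^\infty(X)$. It is the transpose of a weighted ray transform, so it extends continuously to a map $\mathcal{E}'(B)\to\mathcal{D}'(X)$.

\section{Singularities of the data -- double tangent lines}\label{sec:data}

The following is \cite[Assumption 5.1]{WK}.

\begin{assumption}\label{ass}
The line $L_{\vy_0}$ is tangent to $\s$ at two distinct points $\vx_1,\vx_2$, and otherwise meets $\s$ only transversally, at smooth points. Near each $\vx_k$ we have $\s=\{F=0\}$, where $F$ is smooth and
\begin{enumerate}
\item[(1)] $\Theta_0^\top F''(\vx_k)\Theta_0\neq0$, i.e., the normal curvature along the line is not zero;
\item[(2)] $\dd F(\vx_k)\,y'(s_0)\neq0$, i.e., the tangent plane is transversal to $\gamma$ at $y(s_0)$.
\end{enumerate}
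\end{assumption}

Under this assumption we put $r_1=r_2=1/2$. We keep the letters $r_k$, because everything up to the end of section \ref{sec:recon} depends only on the conclusions of the next lemma, and is also valid for $r_k=1$.

\begin{lemma}\label{lem:form}
If $B$ is small, there are smooth functions $t_k,u_k$ and smooth covectors $\xi_k$ on $B$, $k=1,2$, with the following properties. Put $\vx_k(\vy)=y(s)+t_k(\vy)\Theta$.
\begin{enumerate}
\item[(a)] We have $\vx_k(\vy_0)=\vx_k$. The set of $\vy\in B$ for which $L_\vy$ is tangent to $\s$ near $\vx_k$ is $\Gamma_k=\{u_k=0\}$. On $\Gamma_k$, the point of tangency is $\vx_k(\vy)$, and $\xi_k$ is conormal to $\s$ there.
\item[(b)] Everywhere on $B$,
\begin{equation}\label{du}
\dd u_k=\xi_k\,(y'\,\dd s+t_k\,\dd\Theta),\qquad \xi_k\Theta=0,\qquad \xi_ky'\neq0.
\end{equation}
\item[(c)] There is a smooth function $H$ such that, on $B$,
\begin{equation}\label{form}
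\CR\mu(\vy)=H(\vy,a_1,a_2),\qquad a_k=(u_k(\vy))_+^{r_k}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Choose the sign of $F$ so that the number in Assumption \ref{ass}(1) is negative. By the implicit function theorem, $t\mapsto F(y(s)+t\Theta)$ has a unique critical point $t_k(\vy)$ in the part of the line near $\vx_k$. It is a nondegenerate maximum, and depends smoothly on $\vy$. Set
\[
u_k=F(\vx_k(\vy)),\qquad \xi_k=\dd F(\vx_k(\vy)).
\]
Then (a) holds and $\xi_k\Theta=0$. The chain rule gives $\dd u_k=\xi_k(y'\dd s+t_k\dd\Theta+\Theta\,\dd t_k)$. With Assumption \ref{ass}(2), this proves (b).

By Taylor's formula, $F(y(s)+t\Theta)=u_k-v^2$, where $v$ is $t-t_k$ times a smooth positive function of $(\vy,t)$. Solve for $t=T_k(\vy,v)$. Near $\vx_k$, the line lies in $\{F>0\}$ exactly for
\[
T_k(\vy,-a_k)<t<T_k(\vy,a_k),
\]
an interval that is empty when $u_k\le0$. The finitely many transversal crossings of $\s$ depend smoothly on $\vy$.

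Thus the line is cut at points $\theta_0\le\dots\le\theta_n$, each a smooth function of $(\vy,a_1,a_2)$. Outside $[\theta_0,\theta_n]$ we have $\mu=0$. On $(\theta_{j-1},\theta_j)$, $\mu$ equals a fixed sum $\Phi^{(j)}$ of some of the $\Phi_i$. Hence
\[
R\mu(\cdot,E)(\vy)=\sum_{j=1}^n\int_{\theta_{j-1}}^{\theta_j}\Phi^{(j)}(y(s)+t\Theta,E)\,\dd t
\]
is a smooth function of $(\vy,a_1,a_2)$ near $(\vy_0,0,0)$, uniformly in $E$. Exponentiating, integrating against $P$ and taking the logarithm preserve smoothness. This proves (c).
\end{proof}

The differentials $\dd u_1,\dd u_2$ are independent. Indeed, suppose $c_1\dd u_1+c_2\dd u_2=0$. The $\dd s$ component gives $\sum_k c_k\,\xi_ky'=0$. The $\dd\Theta$ component shows that $\sum_k c_kt_k\xi_k$ vanishes on $\Theta^\perp$. This covector also vanishes on $\Theta$, so $\sum_k c_kt_k\,\xi_ky'=0$. Since $t_1\neq t_2$ and $\xi_ky'\ne0$, we get $c_1=c_2=0$.

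We now shrink $B$ for the last time, so that $u_1,u_2$ are part of a coordinate system $(z,u_1,u_2)$ on $B$, and
\begin{equation}\label{sep}
\vx_1(B)\cap\vx_2(B)=\varnothing.
\end{equation}

Call a distribution $g$ on $Y$ \emph{admissible} if it equals $H(\vy,a_1,a_2)$ on $B$ for some smooth $H$. The data are admissible by Lemma \ref{lem:form}. So is the function $\CN$ of \cite{WK}. It is a finite sum of smooth multiples of products of powers of $(s-\phi_k(\Theta))_\pm^{1/2}$. Here $s=\phi_k(\Theta)$ is an equation of $\Gamma_k$, and the sign selects the side $u_k>0$. Since $\pa_su_k\ne0$, each such square root is a smooth multiple of $a_k$.

\subsection{The filtered data}

\begin{lemma}\label{lem:1d}
Let $r\in\{1/2,1\}$, $K\in C_c^\infty(\br^2)$ and $f(u)=K(u,u_+^r)$. Then
\[
|\pa_\nu^j\hat f(\nu)|\le C\|K\|_{C^{j+2}}\jb{\nu}^{-r-1-j},
\]
where $C$ depends only on $j$ and on a bound for $\supp K$.
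\end{lemma}

\begin{proof}
Only $|\nu|\ge1$ needs proof. The function $\nu^j\pa_\nu^j\hat f$ is the Fourier transform of $(-1)^j(u\pa_u+1)\cdots(u\pa_u+j)f$. The operator $u\pa_u$ preserves the form of $f$, replacing $K(u,a)$ by $uK_u+raK_a$. So we may assume $j=0$ and $\|K\|_{C^2}\le1$.

Put $\epsilon=1/|\nu|$. The function $f$ is absolutely continuous, and
\[
|f'(u)|\le C|u|^{r-1},\qquad \int_{|u|>\epsilon}|f''|\,\dd u\le C\epsilon^{r-1}.
\]
For the second bound, note that off the origin $f''=O(|u|^{-3/2})$ if $r=1/2$, and $f''$ is bounded if $r=1$. In $i\nu\hat f=\int e^{-i\nu u}f'\,\dd u$, integrate by parts once more on $|u|>\epsilon$. This gives
\[
|\nu\hat f(\nu)|\le\int_{|u|<\epsilon}|f'|\,\dd u+\epsilon\Big(|f'(\epsilon)|+|f'(-\epsilon)|+\int_{|u|>\epsilon}|f''|\,\dd u\Big)\le C\epsilon^r.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:filter}
Let $g$ be admissible, let $\psi\in C_c^\infty(B)$, and let $\CP$ be a properly supported $\Psi$DO of order $p$. Up to a smooth function supported in $\supp\psi$,
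\begin{equation}\label{filtered}
\psi\CP g(\vy)=\int_{\br^2}e^{i(\la_1u_1(\vy)+\la_2u_2(\vy))}\,b(\vy,\la)\,\dd\la,
\end{equation}
where $b\in\Spr$ vanishes for $\vy\notin\supp\psi$.
\end{proposition}

\begin{proof}
By (F1), we may multiply $g$ by a cutoff in $B$ that equals $1$ near $\supp\psi$. We may therefore assume that $H\in C_c^\infty(\br^5)$ in the variables $(z,u_1,u_2,a_1,a_2)$. Let $(\zeta,\la)$ be dual to $(z,u_1,u_2)$.

Apply Lemma \ref{lem:1d} in $u_1$, with parameters $(z,u_2,a_2)$. It shows that
\[
\jb{\la_1}^{r_1+1+\alpha_1}\,\pa_{\la_1}^{\alpha_1}\int e^{-i\la_1u_1}H\big(z,u_1,u_2,(u_1)_+^{r_1},a_2\big)\,\dd u_1
\]
is bounded in $C_c^\infty$ as a function of these parameters, uniformly in $\la_1$. Apply the lemma again in $u_2$, and integrate by parts in $z$. For every $M$ we obtain
\[
|\pa_\la^\alpha\hat g(\zeta,\la)|\le C\jb{\zeta}^{-M}\jb{\la_1}^{-r_1-1-\alpha_1}\jb{\la_2}^{-r_2-1-\alpha_2}.
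\]
Let $\sigma$ be the symbol of $\psi\CP$ in these coordinates, as in (F1). By \eqref{peetre},
\[
|\pa_\vy^\beta\pa_\la^\alpha\sigma(\vy,\zeta,\la)|\le C\jb{\zeta}^{|p|}\jb{\la}^p\jb{\la_1}^{-\alpha_1}\jb{\la_2}^{-\alpha_2}.
\]
By the Leibniz rule,
\[
b(\vy,\la)=(2\pi)^{-3}\int e^{iz\zeta}\sigma(\vy,\zeta,\la)\,\hat g(\zeta,\la)\,\dd\zeta
\]
satisfies \eqref{prod}. Now \eqref{filtered} is the formula in (F1).
\end{proof}

The integral \eqref{filtered} has its usual meaning. Take $\phi\in C_c^\infty(\br^2)$ equal to $1$ near $0$, replace $b$ by $b_\epsilon=\phi(\epsilon\la)b$, and let $\epsilon\to0$. The $b_\epsilon$ are bounded in $\Spr$. The integrals converge in $\mathcal{E}'(B)$, because $\phi(\epsilon\la)\hat g\to\hat g$ in $L^2$.

\section{Properties of the rays through a point}\label{sec:geom}

Put $U_k=u_k\circ\kappa$. Since $\kappa$ is a submersion, $\dd U_1$ and $\dd U_2$ are independent on $Z$.

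\begin{lemma}\label{lem:pencil}
We have $\pa_sU_k(\vx,s)=0$ if and only if $\vx=\vx_k(\kappa(\vx,s))$. At such a point $\dd U_k=\xi_k\,\dd\vx$ and $\pa_sU_{3-k}\neq0$.
\end{lemma}

\begin{proof}
Differentiating \eqref{incid} gives $\dd\vx=y'\dd s+t\,\dd\Theta+\Theta\,\dd t$. Apply $\xi_k$, and use the result to eliminate $\xi_k\,\dd\Theta$ from \eqref{du}:
\[
\dd U_k=\frac{t_k}{t}\,\xi_k\,\dd\vx+\Big(1-\frac{t_k}{t}\Big)(\xi_ky')\,\dd s.
\]
The claims follow, because $\xi_ky'\ne0$ and $t_1\neq t_2$.
\end{proof}

Let $B_\delta$ be the open ball of radius $\delta$ about $\vy_0$. The artifact surface is
\[
\CL_a=\bigcup_{\vy\in\Gamma_1\cap\Gamma_2\cap B_\delta}(L_\vy\cap X).
\]

\begin{lemma}\label{lem:surface}
For small $\delta$, the projection $(\vx,s)\mapsto\vx$ embeds the surface $\{U_1=U_2=0\}\cap\kappa^{-1}(B_\delta)$ in $X$. Its image is $\CL_a$.
\end{lemma}

\begin{proof}
The image is $\CL_a$ by definition. The derivatives $\pa_sU_1,\pa_sU_2$ never vanish together, so the projection is an immersion. It is proper on $\{U_1=U_2=0\}\cap\kappa^{-1}(\overline{B_\delta})$, so it suffices to prove that it is injective there.

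Suppose $(\vx,s')$ and $(\vx,s'')$ lie in this set, with $s'<s''$. The $s$-derivative of $(\vx-y(s))/|\vx-y(s)|$ is bounded on $X\times I$. So, if $\delta$ is small, $\{\vx\}\times[s',s'']\subset Z$. By Rolle's theorem, each of $\pa_sU_1$ and $\pa_sU_2$ vanishes somewhere on this segment. Lemma \ref{lem:pencil} then puts $\vx$ in both $\vx_1(B)$ and $\vx_2(B)$, contrary to \eqref{sep}.
\end{proof}

\section{Singularities in the reconstruction}\label{sec:recon}

Fix $\delta$ as in Lemma \ref{lem:surface}, and let $\psi\in C_c^\infty(B_\delta)$. The singularities of the object seen by the rays in $\supp\psi$ form the set
\[
\CW=\big\{(\vx_k(\vy),c\,\xi_k(\vy)):\ \vy\in\Gamma_k\cap\supp\psi,\ c\neq0,\ k=1,2\big\}\subset N^*\s.
\]

\begin{theorem}\label{thm:main}
Suppose Assumption \ref{ass} holds. Let $\CP$ be a properly supported $\Psi$DO of order $p$, and let $g$ be admissible, for instance $g=\CR\mu$ or $g=\CN$. Then
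\[
R^*(\psi\CP g)\in I^{\,p-r_1-r_2-9/4}(N^*\CL_a\setminus\CW).
\]
In particular, since $r_1=r_2=1/2$ and $\CW\subset N^*\s$, \eqref{goal} holds.
\end{theorem}

\begin{proof}
Fix $(\vx_0,\xi_0)\notin\CW$ with $\xi_0\neq0$. The set of $s$ with $\kappa(\vx_0,s)\in\supp\psi$ is compact. By \eqref{bp}, Proposition \ref{prop:filter} and a partition of unity in $s$, it suffices to consider, for $\vx$ near $\vx_0$,
\begin{equation}\label{piece}
h(\vx)=\iint e^{i(\la_1U_1(\vx,s)+\la_2U_2(\vx,s))}\,\tilde b(\vx,s,\la)\,\dd\la\,\dd s,\qquad \tilde b\in\Spr.
\end{equation}
Here $\tilde b$ is $w\,b(\kappa,\la)$ times a cutoff to an arbitrarily small neighborhood of one point $s_*$ of that set. We compute with $b_\epsilon$ in place of $b$, so all integrals converge absolutely. All bounds below are uniform in $\epsilon$.

\medskip
\noindent\emph{Case 1: neither $U_k(\vx_0,\cdot)$ has a multiple zero at $s_*$.} Near $(\vx_0,s_*)$ we can then write
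\[
U_k(\vx,s)=e_k(\vx,s)\,(s-s_k(\vx)),\qquad k=1,2,
\]
with $e_k$ and $s_k$ smooth and $e_k\ne0$. If $U_k(\vx_0,s_*)=0$, this follows from the implicit function theorem and Taylor's formula. Otherwise take the constant $s_k=s_*-k$ and divide. With these choices, $s_1(\vx_0)=s_2(\vx_0)$ exactly when both $U_k$ vanish at $(\vx_0,s_*)$.

Take $e_k\la_k$ as the new $\la_k$ in \eqref{piece}. By \eqref{rescale}, the new amplitude $c(\vx,s,\la)$, including the Jacobian, is in $\Spr$. The new phase is
\[
\la_1(s-s_1)+\la_2(s-s_2)=\nu\,(s_2-s_1)+\omega\,(s-s_2),\qquad \nu=\la_1,\quad \omega=\la_1+\la_2.
\]
Therefore
\begin{equation}\label{answer}
h(\vx)=\int e^{i\nu(s_2(\vx)-s_1(\vx))}A(\vx,\nu)\,\dd\nu,
\end{equation}
where
\[
A(\vx,\nu)=\iint e^{i\omega(s-s_2(\vx))}\,c(\vx,s,\nu,\omega-\nu)\,\dd s\,\dd\omega.
\]
Put $m=p-r_1-r_2-2$. From \eqref{prod} and \eqref{peetre},
\[
\big|\pa_{\vx,s}^\beta\,\pa_\nu^j\,[c(\vx,s,\nu,\omega-\nu)]\big|\le C_{\beta j}\,\jb{\omega}^{|p|+r_2+1+j}\,\jb{\nu}^{m-j}.
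\]
The power of $\jb{\omega}$ does not depend on $\beta$, and $c$ has compact support in $s$. Integration by parts in $s$ thus gains any power of $\jb{\omega}^{-1}$, while each $\vx$-derivative of the exponential costs only one power. Hence $A\in S^m$. These bounds also give dominated convergence of $A$ as $\epsilon\to0$, so \eqref{answer} holds in the limit.

If $s_1(\vx_0)\neq s_2(\vx_0)$, then $h$ is smooth near $\vx_0$ by (F2). Otherwise $\dd U_k=e_k(\dd s-\dd s_k)$ at $(\vx_0,s_*)$, and the independence of $\dd U_1,\dd U_2$ gives $\dd(s_2-s_1)\neq0$. By Lemma \ref{lem:surface}, $\{s_1=s_2\}$ coincides with $\CL_a$ near $\vx_0$. So \eqref{answer} says that $h\in I^{m-1/4}(N^*\CL_a)$ near $\vx_0$. This is the claimed order.

\medskip
\noindent\emph{Case 2: $U_k=\pa_sU_k=0$ at $(\vx_0,s_*)$ for some $k$, say $k=1$.} By Lemma \ref{lem:pencil}, $\vx_0$ is the point of tangency of the ray $\kappa(\vx_0,s_*)\in\Gamma_1\cap\supp\psi$. Moreover $\dd U_1=\xi_1\dd\vx$ and $\pa_sU_2\neq0$ at $(\vx_0,s_*)$. Since $(\vx_0,\xi_0)\notin\CW$, the covector $\xi_0$ is not a multiple of $\xi_1$. So $\dd U_1$, $\dd U_2$ and $\xi_0\,\dd\vx$ are independent at $(\vx_0,s_*)$. For $(\vx,s)$ near this point and $\xi$ in a narrow cone about $\xi_0$, it follows that
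\[
\big|\dd_{\vx,s}(\la_1U_1+\la_2U_2-\xi\vx)\big|\ge C^{-1}(|\la|+|\xi|).
\]
Let $\chi$ be a cutoff with small support about $\vx_0$, and substitute \eqref{piece} into $\widehat{\chi h}(\xi)$. Integration by parts in $(\vx,s)$ bounds the integral over these variables by $C_M(1+|\la|+|\xi|)^{-M}$, for every $M$. Integrating in $\la$, we see that $\widehat{\chi h}$ decays rapidly in the cone. Thus $(\vx_0,\xi_0)\notin\WF(h)$.
\end{proof}

Case 2 occurs only when $\vx_0$ is a point of tangency. Near every other point of $X$, the proof shows that the reconstruction is conormal to $\CL_a$ with no microlocal remainder.

The wavefront and Sobolev statements of \cite[Corollaries 7.1 and 7.3]{WK} now follow from (F2).

\begin{corollary}\label{cor}
In the setting of Theorem \ref{thm:main},
\[
\WF(R^*(\psi\CP g))\subset\CW\cup N^*\CL_a.
\]
Microlocally away from $\CW$, the reconstruction is in $H^{\alpha-p}$ for every $\alpha<r_1+r_2+3/2$. For two smooth tangencies, this means $\alpha<5/2$.
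\end{corollary}

By \eqref{du}, the elements of $\CW$ satisfy $\xi\Theta=0$ and $\xi y'\neq0$. They are thus visible singularities of the object, in the terminology of \cite{WK}.

\begin{remark}\label{rem:closure}
The condition $\overline X\cap\gamma=\varnothing$ was used only in Lemma \ref{lem:surface}, to exclude self-intersections of $\CL_a$. If we assume only $X\cap\gamma=\varnothing$, then $\CL_a$ is an immersed surface. The same proof gives the theorem, with one term \eqref{answer} for each sheet through $\vx_0$.
\end{remark}

\section{Ridges of $\s$}\label{sec:ridge}

We now allow $\vx_1$, $\vx_2$, or both, to lie on a ridge of $\s$. A line that meets a ridge counts as tangent, and the conormals to $\s$ at a ridge point are those of the ridge. At such a point $\vx_k$, we replace the local conditions of Assumption \ref{ass} by those of \cite[Assumption 8.2]{WK}.

\begin{assumption}\label{ass:ridge}
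Near $\vx_k$, the surface $\s$ consists of two faces, lying in $\{G_1=0\}$ and $\{G_2=0\}$, which meet along the curve $\tau=\{G_1=G_2=0\}$. At $\vx_k$,
\begin{enumerate}
\item[(1)] $\dd G_1$ and $\dd G_2$ are independent;
\item[(2)] $\dd G_j\,\Theta_0\neq0$ for $j=1,2$;
\item[(3)] the vectors $y'(s_0)$, $\Theta_0$ and $\tau'$ are independent.
\end{enumerate}
\end{assumption}

\begin{lemma}\label{lem:ridge}
Lemma \ref{lem:form} remains true, with $r_k=1$ at each ridge point.
\end{lemma}

\begin{proof}
By (2), the line $L_\vy$ meets $\{G_j=0\}$ near $\vx_k$ at a single parameter $\ell_j(\vy)$, which is smooth in $\vy$. Choose the sign of $G_1$ so that $\dd G_1\Theta_0<0$, and set
\[
t_k=\ell_2,\qquad u_k=G_1(\vx_k(\vy)),\qquad \xi_k=\Big(\dd G_1-\frac{\dd G_1\Theta}{\dd G_2\Theta}\,\dd G_2\Big)\Big|_{\vx_k(\vy)}.
\]
Then (a) holds and $\xi_k\Theta=0$. Since $G_2(\vx_k(\vy))\equiv0$, the chain rule gives $\dd u_k=\xi_k\,\dd\vx_k(\vy)$, which is the formula in \eqref{du}. At $\vy_0$, the covector $\xi_k$ is nonzero by (1), and it annihilates $\Theta_0$ and $\tau'$. So $\xi_ky'\neq0$ by (3). This proves (b).

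By Taylor's formula, $\ell_1-\ell_2=e\,u_k$ with $e>0$ smooth. With $a_k=(u_k)_+$, cut the line at the three points
\[
\min(\ell_1,\ell_2)=\ell_1-e\,a_k,\qquad \ell_2,\qquad \max(\ell_1,\ell_2)=\ell_2+e\,a_k.
\]
They are smooth functions of $(\vy,a_k)$. Near $\vx_k$, each of the four resulting open intervals is either empty or carries fixed signs of $G_1$ and $G_2$, independent of $\vy$. On each of them, $\mu$ is therefore a fixed sum of the $\Phi_i$. The proof of (c) now ends as before.
\end{proof}

At a ridge both $(u_k)_+$ and $(-u_k)_+=(u_k)_+-u_k$ are admissible, so the orientation of $u_k$ does not matter. The rest of sections \ref{sec:data}--\ref{sec:recon} applies word for word, and gives the extension in \cite[Section 8]{WK}.

\begin{theorem}
Theorem \ref{thm:main} and Corollary \ref{cor} hold when either tangency is a ridge point satisfying Assumption \ref{ass:ridge}, with $r_k=1$ at that point. The order of the artifact is at most $p-15/4$ for one ridge, and at most $p-17/4$ for two.
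\end{theorem}

\end{document}
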